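\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rmi}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\Order}{\mathop{\rm O}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\lcm}{\mathop{\rm lcm}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Breakup order of resonant caustics]{The breakup order of resonant caustics under polynomial deformations of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deformation $x^2+y^2=1-\epsilon P(x,y)$ of the circular billiard breaks all resonant caustics if $P$ has degree $n\ge3$ and its leading form is not divisible by $x^2+y^2$. For generic $P$, every caustic breaks at the first order allowed by a theorem of Koudjinan and Ram\'{\i}rez-Ros. The same holds for $P=y^n$, except possibly for finitely many pairs of degree and period. The proofs rest on a form of the reflection law with nonnegative coefficients.
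\end{abstract}

\maketitle

\section{Introduction}

We have two aims. One is to show that polynomial deformations of the circle destroy resonant caustics of every period. The other is to find the exact order in the perturbative parameter at which this happens. Koudjinan and Ram\'{\i}rez-Ros~\cite{KR} bounded that order from below, and left open whether their bound is attained.

A convex caustic of a billiard table is \emph{$p/q$-resonant} if each trajectory tangent to it closes after $q$ impacts and $p$ turns. We always assume $\gcd(p,q)=1$ and $0<p/q<1/2$. A first-order criterion for the breakup of such caustics in the circle was given in~\cite{R}. Deformations of ellipses that break all of them at first order appear in~\cite{PR,DDR}. Fierobe and Sorrentino~\cite{FS} proved that, in an analytic family of tables, a given resonant caustic exists either for all parameters or for a discrete set of them. The preprint~\cite{O} on the Birkhoff conjecture states that only ellipses have a boundary collar continuously foliated by caustics, which does not settle the fate of any single caustic.

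First-order methods detect only finitely many periods when the circle is deformed by a polynomial. Let $P$ be a real polynomial of degree $\le n$, and let $\Gamma_\epsilon$ be the oval near the unit circle given by
\begin{equation}\label{eq:curve}
x^2+y^2=1-\epsilon P(x,y).
\end{equation}
Set $\omega=2\pi p/q$. The $p/q$-resonant caustic \emph{$\Order(\epsilon^m)$-persists} if $\Gamma_\epsilon$ has a parametrization $z(t)=\rme^{\rmi t}+\Order(\epsilon)$, smooth in $(t,\epsilon)$, such that the path $z(t-\omega),z(t),z(t+\omega)$ obeys the reflection law up to an error $\Order(\epsilon^{m+1})$. This is \cite[Definition~2]{KR}, written in terms of impact points. The \emph{breakup order} $\ord(p/q)\in\mathbb{N}\cup\{\infty\}$ is the least $m$ for which this property fails.

We consider three classes of polynomials of degree $\le n$: all of them, the even ones when $n$ is even, and the odd ones when $n$ is odd. Parity refers to $(x,y)\mapsto(-x,-y)$. By \cite[Theorem~2 and Lemma~10]{KR},
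\begin{equation}\label{eq:lower}
\ord(p/q)\ge\chi:=
\begin{cases}
\lceil q/n\rceil & \text{in the full class},\\
\lceil \lcm(2,q)/n\rceil & \text{in the even class},\\
\min\{m\ge q/n : m\equiv q \bmod 2\} & \text{in the odd class}.
\end{cases}
\end{equation}
Our three results go in the opposite direction.

\begin{theorem}\label{thm:all}
If $P$ has degree $n\ge3$ and its homogeneous part of degree $n$ is not divisible by $x^2+y^2$, then
\[
\lceil q/n\rceil\le\ord(p/q)\le q/\gcd(n,q)\qquad\text{for all }p/q.
\]
\end{theorem}

The hypothesis $n\ge3$ is needed, because $n=2$ gives ellipses.

\begin{theorem}\label{thm:generic}
Let $n\ge3$. In each of the three classes, every $P$ outside a countable union of proper algebraic subsets satisfies $\ord(p/q)=\chi$ for all $p/q$. With $z=x+\rmi y$, this equality holds for
\[
\re(z^2+z^3+\dots+z^n-z^2\bar z)\quad\text{and}\quad\re(z^2+z^4+\dots+z^n)
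\]
in the full class and the even class, respectively.
\end{theorem}

Thus~\eqref{eq:lower} is optimal in each class, for every $n\ge3$ and every rotation number. The experiments in~\cite{MTR} led the authors of~\cite{KR} to predict that it is also attained by the monomials $y^n$. We prove this up to a finite set.

\begin{theorem}\label{thm:monomial}
There is a finite set $\mathcal{E}\subset\mathbb{N}^2$ such that $\ord(p/q)=\chi$ for the deformation $x^2+y^2=1-\epsilon y^n$ whenever $n\ge3$ and $(n,q)\notin\mathcal{E}$. Here $\chi$ refers to the even or the odd class, according to the parity of $n$.
\end{theorem}

We have not shown that $\mathcal{E}$ can be taken empty.

The main idea is that the obstruction to persistence has positive coefficients as long as only the harmonics $l\ge2$ of the deformation interact. For the semi-standard map such positivity is immediate and has long been exploited~\cite{Da,CM}. For billiards it appears only after a suitable choice of unknowns. Monomials also produce terms of the wrong sign. To control them, we observe that the obstructions for different $p$ are Galois conjugate, and we choose a convenient $p$. Cyclotomic arithmetic was used in other billiard problems in~\cite{Cy,Ko}.

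Section~\ref{sec:obstruction} defines the obstruction and Section~\ref{sec:positivity} proves its positivity. Theorems~\ref{thm:all} and~\ref{thm:generic} are proved in Section~\ref{sec:polynomial}, and Theorem~\ref{thm:monomial} in Section~\ref{sec:monomial}. Section~\ref{sec:open} lists what remains open. The estimates behind Theorem~\ref{thm:monomial} occupy two appendices.

\section{The obstruction to persistence}\label{sec:obstruction}

We use the coordinates $z=x+\rmi y$ and $w=x-\rmi y$, as is customary for complex billiards~\cite{G}. Write $P=\sum p_{ij}z^iw^j$ and $\sigma=1-zw$. Then~\eqref{eq:curve} reads
\begin{equation}\label{eq:sigma}
\sigma=\epsilon\sum p_{ij}z^{i-j}(1-\sigma)^j .
\end{equation}
Its solution $\sigma=\sum_{l\in\mathbb{Z}}a_l(\epsilon)z^l$ is a Laurent polynomial in $z$ at each order in $\epsilon$. The oval lies on the graph of
\[
W(z)=1/z-g(z),\qquad g(z)=\textstyle\sum_l a_lz^{l-1}.
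\]
Set
\[
J(z,z')=-\frac{W(z)-W(z')}{z-z'}=\frac{1+G(z,z')}{zz'},
\]
where
\[
G=\sum_l a_lG_l,\qquad G_l=zz'\,\frac{z^{l-1}-z'^{\,l-1}}{z-z'}.
\]
We have $G_l=\sum_{u=1}^{l-1}z^{l-u}z'^{\,u}$ for $l\ge1$ and $G_l=-\sum_{u=l}^{0}z^{l-u}z'^{\,u}$ for $l\le0$. In particular, $a_1$ plays no role. For a real chord or tangent with normal angle $\varphi$ we have $J=\rme^{-2\rmi\varphi}$. So three consecutive impacts $z'',z,z'$ satisfy $J(z,z')J(z,z'')=J(z,z)^2$.

Let $Z=\rme^{\rmi t}$ and $\theta=\omega/2$. The subscripts $+$ and $-$ denote the half shifts $Z\mapsto\rme^{\pm\rmi\theta}Z$, and doubled subscripts denote full shifts. We work with formal series in independent variables $X_l=a_lZ^l$. The \emph{weight} of $X_{l_1}\cdots X_{l_r}$ is $l_1+\dots+l_r$. A monomial is
\begin{itemize}
\item \emph{resonant} if its weight is a multiple of $q$;
\item \emph{free} if none of its nonconstant divisors is resonant;
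\item \emph{minimal} if it is nonconstant and resonant, and its proper divisors are free.
\end{itemize}

Write $z=Zf$ with $f=\rme^U$, where $U$ has no constant term. The error in the reflection law is
\begin{equation}\label{eq:R}
R:=\log\frac{J(z,z)^2}{J(z,z_{++})J(z,z_{--})}=H-DU .
\end{equation}
Here $DU=2U-U_{++}-U_{--}$ and
\[
H=2F(z,z)-F(z,z_{++})-F(z,z_{--}),\qquad F=\log(1+G).
\]
The operator $D$ multiplies a monomial of weight $l$ by $D_l=4\sin^2l\theta$. The coefficient of a monomial in $H$ involves only the coefficients of its proper divisors in $U$. Hence there is a unique $U$ without resonant monomials for which $R$ has only resonant monomials. We fix this $U$ and call $R$ the \emph{obstruction}. For later use,
\begin{equation}\label{eq:first}
\text{the coefficient of $X_l$ in $H$ is }D_1+\dots+D_{l-1}>0\quad\text{if }l\ge2 .
\end{equation}

\begin{lemma}\label{lem:obstruction}
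Substitute $X_l=a_l(\epsilon)Z^l$ in $R$.
\begin{enumerate}[a)]
\item If the coefficient of some $\epsilon^mZ^Q$ is nonzero, then $\ord(p/q)\le m$.
\item If all $p_{ij}$ are rational, the vanishing of that coefficient does not depend on $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Suppose that the caustic $\Order(\epsilon^m)$-persists. Expand its parametrization as $z=\exp(\rmi t+\tilde U)$, with $\tilde U\in\epsilon\,C^\infty(\mathbb{T},\mathbb{C})[[\epsilon]]$. The error~\eqref{eq:R} of $\tilde U$ is $\Order(\epsilon^{m+1})$. If $\beta$ is complex-valued and $2\pi/q$-periodic, the formal substitution $t\mapsto t+\epsilon^k\beta(t)$ commutes with the shift by $\omega$, so it preserves this estimate. It changes $\tilde U$ by $\rmi\epsilon^k\beta+\Order(\epsilon^{k+1})$. We can therefore remove all $q\mathbb{Z}$-harmonics from $\tilde U$, order by order. Induction on the order in~\eqref{eq:R} then gives $\tilde U=U$ and $R=0$ modulo $\epsilon^{m+1}$.

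b) The coefficient is obtained from $\rme^{\rmi\omega}$ by rational operations over $\mathbb{Q}$ that depend only on $q$ and $P$. All primitive $q$-th roots of unity are Galois conjugate.
\end{proof}

\section{Positivity of the obstruction}\label{sec:positivity}

Let $v=V/Z$ be the square root of $J(z_+,z_-)$ for which $V$ has constant term $1$. Then~\eqref{eq:R} says that
\begin{equation}\label{eq:vv}
v_+v_-\,\rme^{R/2}=J(z,z)=-W'(z).
\end{equation}
With $Y=1/f$, these two relations become
\begin{equation}\label{eq:bilinear}
V^2=Y_+Y_-+K_1,\qquad V_+V_-\,\rme^{R/2}=Y^2+K_0,
\end{equation}
where $K_0=Z^2g'(z)$ and $K_1=Z^2(g(z_+)-g(z_-))/(z_+-z_-)$. We introduce unknowns $A$, $B$ and $\Lambda$ by
\[
Y=1-A-B,\qquad V=1-A+B,\qquad\Lambda=A+B,
\]
so that $f=1/(1-\Lambda)$. The symbol $\preceq$ denotes coefficientwise inequality. The symbol $\ll$ denotes the same with absolute values on the left.

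\begin{proposition}\label{prop:positive}
Consider only monomials in the variables $X_l$ with $l\ge2$.
\begin{enumerate}[a)]
\item On free monomials, $A\succeq0$, $B\succeq0$ and $\Lambda\succeq\frac14\sum_{l\ge2}X_lf^{l-2}$.
\item On minimal monomials, $R\succeq4\sin^2\theta\,\sum_{l\ge3}X_lf^{l-2}\succeq0$.
\item Every minimal monomial other than a power of $X_2$ has a positive coefficient in $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
On free and minimal monomials, $V_+V_-\rme^{R/2}$ agrees with $V_+V_-+R/2$. There the difference and the sum of the equations~\eqref{eq:bilinear} give
\begin{equation}\label{eq:AB}
\begin{aligned}
2A-A_+-A_-+\tfrac14R&=A^2-A_+A_-+B^2-B_+B_-+\tfrac12(K_0-K_1),\\
2B+B_++B_-+\tfrac14R&=2AB+A_+B_-+A_-B_++\tfrac12(K_0+K_1).
\end{aligned}
\end{equation}
We claim that every coefficient on the right is a polynomial with nonnegative coefficients in the coefficients of proper divisors in $A$ and $B$. In the quadratic terms, two monomials of weights $i$ and $j$ come with a factor $1\mp\cos(i-j)\theta\ge0$. Next,
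\begin{equation}\label{eq:K}
K_0\mp K_1=Z^2\sum_{l\ge2}a_l\sum_{u=0}^{l-2}\big(z^{l-2}\mp z_+^{u}z_-^{l-2-u}\big).
\end{equation}
Choose a term in each of the $l-2$ factors $z$, with powers $Z^{e_1},\dots,Z^{e_{l-2}}$. Since $K_1$ is symmetric in $z_+$ and $z_-$, this choice may be counted with the factor
\begin{equation}\label{eq:phase}
1\mp\cos(e_1+\dots+e_u-e_{u+1}-\dots-e_{l-2})\theta\ \ge0 .
\end{equation}
As $z=Z\sum_N(A+B)^N$, the claim follows.

On a nonconstant free monomial of weight $l$ we have $R=0$, and the left sides of~\eqref{eq:AB} multiply $A$ and $B$ by $2(1\mp\cos l\theta)\in(0,4)$. By induction, $A\succeq(K_0-K_1)/8\succeq0$ and $B\succeq(K_0+K_1)/8\succeq0$. This gives a).

On a minimal monomial of weight $Q$ we have $\cos Q\theta=\pm1$, so one of the two left sides reduces to $R/4$. On its right side keep only the terms $u=l-2$ of~\eqref{eq:K}. Their factor is $1-\cos Q\theta\cos(Q-2)\theta=2\sin^2\theta$. This gives b).

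By a), $\Lambda\succeq\frac14\sum X_l$, so every free monomial occurs in $f$. Thus b) implies c).
\end{proof}

For the conic $g=a_2z$, equations~\eqref{eq:bilinear} are solved by $A=R=0$ and $B=X_2/(4\cos^2\theta)$. So the exception in c) is real.

\section{Polynomial deformations}\label{sec:polynomial}

The \emph{defect} of $\epsilon^kz^l$, or of $\epsilon^kZ^l$, is $nk-l$. It is additive. By~\eqref{eq:sigma}, all terms of $\sigma$ have nonnegative defect, and those involving $p_{ij}$ have defect at least $n-i+j$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The hypothesis means that $p_{n0}\ne0$. The only term of $\sigma$ with defect zero is $p_{n0}\epsilon z^n$. For $m=q/\gcd(n,q)$ the monomial $X_n^m$ is minimal. By Proposition~\ref{prop:positive}, the coefficient of $\epsilon^mZ^{nm}$ in $R$ is a positive multiple of $p_{n0}^m$. We conclude by Lemma~\ref{lem:obstruction} and~\eqref{eq:lower}.
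\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix $p/q$. The coefficient of $\epsilon^\chi Z^Q$ in $R$ is a polynomial in the $p_{ij}$. It suffices to find one $Q$ and one \emph{complex} $P$ in the class for which it is nonzero.

\emph{Full class.} Take $Q=q$ and $P=z^2+\dots+z^n-z^2w$. Only defects less than $n$ matter, and modulo higher defects
\[
\sigma=\epsilon(z^2+\dots+z^n)-\epsilon z+\epsilon^2z^{n+1}.
\]
The term $-\epsilon z$ has no effect. All contributing monomials are minimal, so all contributions are nonnegative. Write $q=n(\chi-1)+r$ with $1\le r\le n$. A positive contribution comes from $X_n^{\chi-1}X_r$ if $r\ge2$, and from $X_n^{\chi-2}X_{n+1}$ if $r=1$.

\emph{Even class.} Take $Q=\lcm(2,q)$ and $P=z^2+z^4+\dots+z^n$. The contributing monomials are again minimal, since all weights are even. One of them is $X_n^{\chi-1}X_r$ with $r=Q-n(\chi-1)$.

In both cases, adding the conjugate polynomial only creates terms of defect greater than $n$. This proves the claim about the two explicit examples.

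\emph{Odd class.} If $q<n$ is odd, take $P=z^q$ and $Q=q$. If $q<n$ is even, take $P=z^{q-1}+z^{q+1}$ and $Q=2q$. Then $\chi=2$ and only the minimal monomial $X_{q-1}X_{q+1}$ contributes. If $q\ge n$, take $Q=q$ and
\[
P=z^n+(1-zw)(z+z^3+\dots+z^{n-2}).
\]
Then $\sigma=\sum_{k\ge1}\epsilon^kz^n(z+z^3+\dots+z^{n-2})^{k-1}$, so all contributions are nonnegative. Write $q=n\chi-2d$ with $0\le d<n$. Let $k=1,2,3$ when $d=0$, $0<2d<n$, $2d>n$, respectively. Then $k\le\chi$ and $\epsilon^kz^{nk-2d}$ occurs in $\sigma$. So $X_n^{\chi-k}X_{nk-2d}$ contributes a positive amount.
\end{proof}

Theorem~\ref{thm:all} has a consequence for fixed $\epsilon$.

\begin{corollary}
Let $P$ be as in Theorem~\ref{thm:all}. Let $I\ni0$ be an open interval on which the $\Gamma_\epsilon$ form an analytic family of ovals with positive curvature. For all but countably many $\epsilon\in I$, the billiard in $\Gamma_\epsilon$ has no convex resonant caustic with rotation number in $(0,1/2)$.
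\end{corollary}

\begin{proof}
By~\cite{FS}, the set of $\epsilon\in I$ for which there is a rotational invariant curve of $p/q$-periodic points is either discrete or all of $I$. Assume the second alternative. For small $\epsilon$ this curve is close to the unperturbed one. It solves the equation saying that $q$ iterates advance the angle by $2\pi p$. By the twist condition and the implicit function theorem, it depends smoothly on $\epsilon$. Averaging the iterates, as in the proof of \cite[Theorem~4]{KR}, conjugates its dynamics smoothly to the shift by $\omega$. Hence $\ord(p/q)=\infty$, a contradiction.
\end{proof}

\section{Monomial deformations}\label{sec:monomial}

After a rotation and a scaling of $\epsilon$, we may replace $y^n$ by $P=(z+w)^n$. Lagrange inversion in~\eqref{eq:sigma} gives
\begin{equation}\label{eq:akj}
\sigma=\sum_{k\ge1}\sum_{j\ge k-1}a_{k,j}\,\epsilon^kz^{nk-2j},\qquad
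a_{k,j}=\frac{(-1)^{k-1}}{k}\binom{j}{k-1}\binom{nk}{j}.
\end{equation}
All our series become series in $T=\epsilon Z^n$ and $S=Z^{-2}$. We write $[\,\cdot\,]_{k,j}$, or just a subscript, for the coefficient of $T^kS^j$. The index $(k,j)$ has \emph{order} $k$, \emph{load} $j$ and weight $nk-2j$.

If $\chi=1$, then $\ord(p/q)=1$ by~\eqref{eq:first} and~\eqref{eq:akj}. So let $m=\chi\ge2$. We choose a resonant weight $Q=nm-2d$ as follows.
\begin{enumerate}[(I)]
\item If $n$ is even, $Q=\lcm(2,q)$ and $0\le d<n/2$. If $n$ is odd and $q>n$, then $Q=q$ and $0\le d<n$. In both situations $Q>n$.
\item Otherwise $n$ is odd, $q<n$ is even and $m=2$. Let $Q$ be the largest multiple of $q$ not exceeding $2n$. Then $2d<q\le Q/2=n-d$, so $d<n/3$.
\end{enumerate}

Let $\mathcal{I}=\{(k,j):1\le k<m,\ 0\le j\le d\}$. The weights in $\mathcal{I}$ exceed $-n$, and they are positive unless $n$ is odd and $k=1$. \emph{No index in $\mathcal{I}$ is resonant.} Indeed, for even $n$ the weights are even and lie in $(0,Q)$. For odd $n$ in case (I) they are nonzero and lie in $(-q,2q)$. The value $q$ would force $k\equiv m\bmod2$, and then $q\le n(m-2)$, which is false. In case (II) the weights are odd.

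Set $\cR=[R]_{m,d}$.

\begin{proposition}\label{prop:degree}
There is $n_0$ such that, if $n\ge n_0$, then $\cR\ne0$ for some $p$.
\end{proposition}

\begin{proposition}\label{prop:period}
For each $n\ge3$ there is $q_0(n)$ such that, if $q\ge q_0(n)$, then $\cR\ne0$ for some $p$.
\end{proposition}

The proofs are in Appendices~\ref{app:degree} and~\ref{app:period}. In the first, the terms of $\sigma$ that are linear in $\epsilon$ dominate because $n$ is large. In the second, we choose $p$ so that one divisor $D_b$ is tiny, and the terms that it amplifies have a common sign.

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
Take $\mathcal{E}=\{(n,q):3\le n<n_0,\ q<q_0(n)\}$. Outside $\mathcal{E}$, the two propositions and Lemma~\ref{lem:obstruction} give $\ord(p/q)\le\chi$ for every $p$. The reverse inequality is~\eqref{eq:lower}.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{The exceptional set}
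We expect that Theorem~\ref{thm:monomial} has no exceptions. For each pair $(n,q)$, the number $\cR$ can be computed exactly in a cyclotomic field. However, the thresholds given by our proofs are far too large for a direct check.

\subsection{Degenerate leading forms}
If the leading form of $P$ is divisible by $x^2+y^2$, then $\sigma$ has no term of defect zero. Can such a deformation preserve a resonant caustic without consisting of ellipses?

\appendix

\section{Proof of Proposition~\ref{prop:degree}}\label{app:degree}

Here $n$ is large, $C$ and $c$ are positive absolute constants, and all loads are at most $d$. Take $p=(q-1)/2$, $q/2-1$ or $q/2-2$ when $q$ is odd, $q\equiv0\bmod 4$ or $q\equiv2\bmod4$, respectively. Then $\theta=\pi/2-\eta\ge\pi/6$ with $0<\eta\le2\pi/q$. Moreover $D_l=4\sin^2l\eta$ for even $l$ and $D_l=4\cos^2l\eta$ for odd $l$. Write $D_{k,j}=D_{nk-2j}$, and call an order $k$ \emph{short} if $nk\eta\le\pi/4$.

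\begin{lemma}\label{lem:divisors}
In case {\rm(I)}, the following hold for indices in $\mathcal{I}$.
\begin{enumerate}[a)]
\item $D_{k,j'}\le Cn^2D_{k,j}$.
\item If $k$ is short and $j\le j'$, then $D_{k,j'}\le2D_{k,j}$. If moreover the weight is odd, then $D_{k,j}\ge2$.
\item If $\sum k_r<m$, then $\sum nk_r\eta<4\pi$. So fewer than $16$ of the $k_r$ fail to be short.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), note that $\sqrt{D_{k,j}}\ge4/q$ and $|\sqrt{D_{k,j'}}-\sqrt{D_{k,j}}|\le4n\eta$. For b), the weights satisfy $|l|\le nk$, and the even ones are positive. For c), we have $n(m-1)<2Q$ and $Q\eta\le2\pi$.
\end{proof}

An index is \emph{bad} if it is $(1,j)$ with $j>0.45n$, or $(2,j)$ with $j>0.8n$. Otherwise it is \emph{good}. The index $(m,d)$ is good. We shall construct a series $\bar U$, order by order, together with
\[
\Phi=\sum_{i=0}^n\binom ni TS^i\exp(b_i\bar U),\qquad b_i=\max\{|n-2i|,n/10\},
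\]
so that on $\mathcal{I}$
\begin{equation}\label{eq:induction}
U\ll\bar U,\qquad U=\bar U\text{ at good indices},\qquad\tfrac n{10}\Phi\preceq D\bar U\preceq5n\Phi .
\end{equation}
Fix $k\le m$ and assume that this has been done for orders less than $k$. Then $\Phi$ is known up to order $k$.

A \emph{configuration} of index $(k,j)$ consists of a \emph{root} $(1,i)$ and a sequence of $N\ge0$ \emph{branches} $(k_r,j_r)\in\mathcal{I}$, all adding up to $(k,j)$. Its \emph{mass} is
\[
\frac{b_i^N}{N!}\binom ni\prod_{r=1}^N\bar U_{k_r,j_r}.
\]
These masses add up to $\Phi_{k,j}$. A configuration is bad if its root or one of its branches is bad.

\begin{lemma}\label{lem:bad}
If $(k,j)$ is good, its bad configurations have total mass at most $\rme^{-cn}\Phi_{k,j}$.
\end{lemma}

\begin{proof}
There are none in case (II) or if $k=1$, so we exclude these cases. We shall map bad configurations to much heavier ones by moving load. For integers $s\ge n/100$, set $\gamma_s(x)=\big((n-x-s)/(x+s)\big)^s$. This function decreases on $[0,n-s]$, and $\binom n{i+s}\ge\gamma_s(i)\binom ni$. Let $N_0=20000$.

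\emph{Adding load.} We claim that
\[
\Phi_{k',j'+s}\ge10^{-N_0}\gamma_s(j')\,\Phi_{k',j'}\qquad(k'<k,\ j'+s\le d).
\]
We use induction on $k'$ and treat each $N$ separately. If $N\le N_0$, add $s$ to the load of the root and use $b_{i+s}\ge b_i/10$. If $N>N_0$, add it to any one of the at least $N-16$ branches of short order. By~\eqref{eq:induction}, Lemma~\ref{lem:divisors}b) and induction, this multiplies the mass by at least $10^{-N_0}\gamma_s(j')/100$. Each image arises at most $100$ times, and $N-16\ge10^4$. The claim follows.

With Lemma~\ref{lem:divisors}a) we obtain the first of the inequalities
\begin{equation}\label{eq:add}
\frac{\bar U_{k',j'+s}}{\bar U_{k',j'}}\ge n^{-C}\gamma_s(j'),\qquad
\frac{\bar U_{k',j'+s}}{\bar U_{k',j'}}\ge n^{-C}\gamma_s(j'/2)\quad\text{if }k'\ge2 .
\end{equation}
For the second, take a configuration of index $(k',j')$. Consider its root and its branch if $N=1$, and its first two branches if $N\ge2$. Add $s$ to the one with smaller load, which is at most $j'/2$. This map is at most two-to-one, and the first inequality applies to the branches.

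\emph{Removing load.} For $k'\le2$ and $k'<k$, the ratio $\bar U_{k',j'}/\binom{nk'}{j'}$ varies with $j'$ by a factor at most $n^C$. This follows from~\eqref{eq:induction}, Lemma~\ref{lem:divisors}a) and Vandermonde's identity, since $\Phi_{1,j'}=\binom n{j'}$ and $\Phi_{2,j'}=\sum_i\binom nib_i\bar U_{1,j'-i}$.

\emph{Moving load.} Define the \emph{density} of a root or branch $(k',j')$ as $j'/(n\min\{k',2\})$. A bad configuration has a bad member, the \emph{donor}, of density greater than $0.4$. It also has a \emph{receiver} of density at most $0.35$. For $k=2$ this holds because $j\le0.8n$. For $k\ge3$ it holds because $j<n$, and if $N\ge3$ we take the receiver among the first three branches.

Suppose first that the donor is a branch, or that $N\le N_0$. Move $s=\lceil n/100\rceil$ from the donor to the receiver. By the previous two steps, the mass is multiplied by at least
\[
n^{-C}\Big(\frac{0.64}{0.36}\cdot\frac{0.39}{0.61}-o(1)\Big)^s\ge n^{-C}\,1.1^s .
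\]
The donor retains a load above $0.4n$, so this map has bounded multiplicity.

Suppose now that the donor is the root $(1,i)$ and $N>N_0$. At least ten of the first $110$ branches have load at most $n/100$. Split $i$ into ten nearly equal parts and move them to ten such branches. Since $b_0\ge b_i$, \eqref{eq:add} shows that the mass is multiplied by at least $n^{-C}2^{-n}8^{i}\ge n^{-C}2^{0.35n}$. This map has multiplicity at most $Cn$. The lemma follows.
\end{proof}

We now prove that
\begin{equation}\label{eq:H}
|H_{k,j}|\le5n\Phi_{k,j},\qquad H_{k,j}\ge\tfrac n{10}\Phi_{k,j}\quad\text{if $(k,j)$ is good}.
\end{equation}
These coefficients are real, by the symmetry between the two shifts. Split $F=F_1+F_2$, where $F_1=\epsilon\sum_i\binom niG_{n-2i}$.

\emph{The part $F_2$.} Let $E=T\partial_T$. Up to order $k$, \eqref{eq:induction} gives
\[
E\Phi\succeq\tfrac n{10}\Phi\,E\bar U\succeq\tfrac{n^2}{400}\Phi\,E\Phi,\qquad\text{so}\qquad\Phi^2\preceq800n^{-2}\Phi .
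\]
We have $|a_{r,j}|\le n^{r-1}\binom{nr}j/r!$, and $G_{nr-2j}$ has at most $nr$ terms. By Vandermonde's identity, $G(z,z')\ll\sum_{r\ge1}(n\Phi)^r$ for $z'=z,z_{++},z_{--}$. Here the $r$-th summand bounds the terms with coefficients $a_{r,j}$. Hence $F_2\ll\sum_{r\ge2}(2n\Phi)^r\preceq C\Phi$.

\emph{The part $F_1$.} Expanding the exponentials $\rme^U$ writes its contribution to $H_{k,j}$ as a sum over configurations. Each one contributes at most $4n$ times its mass in absolute value. A good one has $l=n-2i\ge n/10$, and contributes its mass times
\[
2(l-1)-2\re\sum_{u=1}^{l-1}\rme^{\rmi\omega u}\,\Pi(u/l),\qquad
\Pi(\xi)=\prod_{r=1}^N\big(1+\xi(\rme^{\rmi\omega l_r}-1)\big),
\]
where the $l_r>0$ are the weights of its branches.

On $[0,1]$, the $r$-th factor of $\Pi$ has squared modulus $1-\xi(1-\xi)D_{l_r}$, and its derivative has modulus $\sqrt{D_{l_r}}$. We claim that $\int_0^1|\Pi'|\le C$. In case (II) this is clear, as $N\le1$. In case (I) we use Lemma~\ref{lem:divisors}. Differentiating the factors of even weight gives at most $8\pi$, and those whose order is not short give at most $32$. The remaining $N'$ factors have $D_{l_r}\ge2$, and give at most $\int_0^12N'\rme^{-(N'-1)\xi(1-\xi)}\,d\xi\le16$.

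Since $|1-\rme^{\rmi\omega}|\ge1$, summation by parts bounds the sum over $u$ by $C$. So a good configuration contributes at least $n/5-C$ times its mass. Together with Lemma~\ref{lem:bad}, this proves~\eqref{eq:H}.

If $k<m$, set $\bar U_{k,j}=U_{k,j}=H_{k,j}/D_{k,j}$ at good indices and $\bar U_{k,j}=5n\Phi_{k,j}/D_{k,j}$ at bad ones. Then~\eqref{eq:induction} holds at order $k$. If $k=m$, we get $\cR=H_{m,d}>0$. \qed

\section{Proof of Proposition~\ref{prop:period}}\label{app:period}

Here $n$ is fixed and $q\to\infty$, so we are in case (I). The constants $C$ and $c$ may depend on $n$ and on the exponents below, but not on $q$. The symbol $\lesssim$ means inequality up to a factor $q^{o(1)}$. The case $d=0$ is covered by the proof of Theorem~\ref{thm:all}, so let $d\ge1$.

\subsection{A positive comparison curve}
Set
\[
(b,\nu)=\begin{cases}(2,1)&\text{for even }n,\\(n-2,n-2)&\text{for odd }n\ge5,\\(4,4)&\text{for }n=3,\end{cases}
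\qquad\alpha=\frac2{\nu(n-1)} .
\]
Thus $\nu=b/\gcd(n,b)$. By inclusion--exclusion, the gaps between integers coprime to $q$ are at most $q^{o(1)}$. So we can choose $p$ with $0<q/b-p\le q^{o(1)}$. Then
\[
\theta\to\pi/b,\qquad M:=1/D_b=q^{2+o(1)} .
\]

A \emph{type} is an index $(k,j)$ with $1\le k\le j+1$ and $j\le d$. We regard $\cR$ as a polynomial in the coefficients $a_{k,j}$ of the types, with partial derivatives $\partial_{k,j}\cR$. For $n=3$ we first replace $a_{k,j}$ by $(-1)^ja_{k,j}$, which multiplies $\cR$ by $(-1)^d$.

Let $a'$ be obtained from $a$ by deleting the types of weight at most $1$, and let $a^*=|a'|$. Unless otherwise stated, all series are evaluated at $a^*$. By Proposition~\ref{prop:positive}, $\cR^*:=\cR(a^*)>0$.

Call a type \emph{harmful} if its coefficient or its weight is negative and its weight is not $1$. It suffices to show that
\begin{equation}\label{eq:goal}
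\partial_{k,j}\cR=o(\cR^*)\quad\text{for every harmful type},
\end{equation}
where the derivative is taken at $a^*$ for positive weight and at $a'$ for negative weight. Indeed, positivity of the coefficients then gives $\cR(a')=(1+o(1))\cR^*$. Weight $1$ has no effect and weight $0$ does not occur. Types of negative weight have $2j>d$, so $\cR$ is jointly affine in them. Hence $\cR(a)=(1+o(1))\cR^*\ne0$.

\subsection{Inequalities between powers of $f$}
Let $\Psi=\sum T^kS^jf^{nk-2j}$, summed over the types of weight at least $2$. Let $f_0=f|_{S=0}$. Since $n\nmid2d$, the indices $(k,0)$ with $1\le k\le m+\nu$ are not resonant.

\begin{lemma}\label{lem:powers}
The following hold for orders less than $m$ and loads at most $d$, with real exponents.
\begin{enumerate}[a)]
\item $Tf^{r+n-1}\preceq Cf^r$ for $r\ge1$.
\item $D(f^r)\preceq Cf^{r+1/2}(\Psi+\Psi^2)$ for $r\ge2$.
\item $[f_0^{r_*}]_k\le Cq^2[f_0^{r_*}]_{k-\nu}$ for $k\ge\nu$, where $r_*=3+\nu(n+\frac12)$.
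\item $f^{r+s}\preceq Cq^{\alpha s}f^r$ for $r\ge1$ and $s\ge0$.
\end{enumerate}
For load zero, {\rm a)--c)} hold up to order $m+\nu$.
\end{lemma}

\begin{proof}
a) With $E=T\partial_T$, Proposition~\ref{prop:positive}a) gives
\[
Ef=f^2E\Lambda\succeq\tfrac14f^2E(Tf^{n-2})\succeq cE(Tf^n).
\]
So $Tf^n\preceq Cf$, and we multiply by $f^{r-1}$.

b) Note that $U=-\log(1-\Lambda)\succeq0$. At these indices $R=0$, that is,
\[
f_{++}f_{--}\big(1+G(z,z)\big)^2=f^2\big(1+G(z,z_{++})\big)\big(1+G(z,z_{--})\big).
\]
Thus $f^2-f_{++}f_{--}\ll Cf^2(\Psi+\Psi^2)$. Multiply by $f^{r'-2}$, where $r'=r+1/2$. The left side becomes $\rme^{r'U}-\rme^{r'U-DU}$. In it, a product of $N\ge1$ terms of $U$ with weights $l_1+\dots+l_N=l$ has the factor
\[
\frac{r'^N}{N!}\Big(1-\prod_i(1-D_{l_i}/r')\Big)\ge c\,\frac{r'^N}{N!}\max_iD_{l_i}\ge c\,\frac{r'^N}{N!}\,\frac{D_l}{N^2}\ge c\,\frac{r^N}{N!}D_l .
\]
We used $|1-D_{l_i}/r'|\le1-cD_{l_i}$, which holds since $r'\ge5/2$, and the subadditivity of $|\sin|$.

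c) Let $h=f_0^{r_*}$ and $\delta_k=\sum_{k-\nu<i\le k}1/D_{ni}$. We have $D_{ni}\ge c$ for $0<i<\nu$. Therefore $h_i\le C$ for $i<\nu$, and all but at most one of any $\nu$ consecutive $D_{ni}$ are bounded below.

Let $k-\nu<i\le k$. Start from $U_{i,0}\le[f_0^2]_i$ and apply b) until the order is $k-\nu$ or $k-\nu-1$. In the latter case apply a) once. This gives $U_{i,0}\le C\delta_kh_{k-\nu}$.

Now use $kh_k=r_*\sum_{i=1}^kiU_{i,0}h_{k-i}$. Suppose that $h_{k'}\le\kappa h_{k'-\nu}$ for $\nu\le k'<k$. Then the terms with $i\le k-\nu$ add up to at most $\kappa(k-\nu)h_{k-\nu}$. So $h_k\le(\kappa+C\delta_k)h_{k-\nu}$. We conclude by induction, because $n(m+\nu)<3q$ implies $\sum_k\delta_k\le C\sum_{l=1}^{q-1}1/D_l\le Cq^2$.

d) By a) and c), $[f_0^{r_*+\nu(n-1)}]_k\le Ch_{k+\nu}\le Cq^2h_k$. Up to constant factors, $[f_0^r]_k$ equals
\begin{equation}\label{eq:convex}
\textstyle\sum_N(N+1)^{r-1}[\Lambda^N]_{k,0},
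\end{equation}
which is log-convex in $r$. Hence $f_0^{1+s}\preceq Cq^{\alpha s}f_0$ for $0\le s\le1$. Multiplying by powers of $f_0$ and iterating gives d) for $f_0$. It extends to $f$ because
\[
f^r=\sum_{N\le d}\binom{N+r-1}Nf_0^{r+N}(\Lambda-\Lambda|_{S=0})^N\quad\bmod S^{d+1}.\qedhere
\]
\end{proof}

\subsection{Even degrees}
All harmful types have $k\ge2$ and $j\ge1$. Differentiate~\eqref{eq:AB} with respect to $a_{k,j}$. We obtain a triangular linear system with nonnegative coefficients. Its inhomogeneous term, or \emph{source}, is the pair $\frac12(K_0\mp K_1)$ formed with $\epsilon^kz^{nk-2j-1}$ in place of $g$. So $\partial_{k,j}\cR$ is the value on that source of a nonnegative linear functional that does not depend on $(k,j)$.

By Lemma~\ref{lem:powers}a) and d), both components of the source are bounded by
\[
CT^kS^jf^{nk-2j-2}\preceq CT^2S^jf^{2n-4}\preceq Cq^{\alpha(n-2)}T^2S^jf^{n-2}.
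\]

We compare this with the type $(1,j)$. By~\eqref{eq:first}, the order-one term of $\partial_{1,j}\Lambda$ is at least $cMTS^j$. Move the order-one terms of the solution into the source. The new source dominates the variation of the term $l=n$ of $\frac12(K_0\mp K_1)$ in the direction $\dot z=cMZTS^jf^2$.

In~\eqref{eq:K} keep only the choices in which the first factor is the leading term $Z$ and the second is varied. The angles in~\eqref{eq:phase} for $u=0$ and $u=1$ differ by $2\theta\to\pi$, so those two factors add up to at least $1$. Hence both components of the new source dominate $cMT^2S^jf^{n-2}$.

Since $\cR$ has degree at most $d$ in $a_{1,j}$, we have $\partial_{1,j}\cR\le C\cR^*$. Therefore $\partial_{k,j}\cR\lesssim q^{-2/(n-1)}\cR^*$, which proves~\eqref{eq:goal}.

\subsection{A first variation formula}
For odd $n$ we use a formal version of the classical formula for the variation of the length; compare \cite[Remark~3]{KR}. Let $\lambda=1/v_+-1/v_-$ and $l=nk-2j$. For any values of the coefficients of the types,
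\begin{equation}\label{eq:variation}
\partial_{k,j}\cR=\frac{Q}{\rmi\sin\theta}\,[\epsilon^kz^{l-1}\lambda]_{m,d}.
\end{equation}
To see this, work modulo $T^{m+1}$ and $S^{d+1}$, where $R=\cR\,T^mS^d$. Let $w=W(z)$ and $L=v(z_+-z_-)$, so that $L^2=-(z_+-z_-)(w_+-w_-)$.Let $\partial$ be $Z\partial_Z$ or $\partial_{k,j}$. Then $2\partial L=v\,\partial(z_+-z_-)-v^{-1}\partial(w_+-w_-)$. Half shifts multiply the coefficient of $T^mS^d$ by $\cos Q\theta=\pm1$. Using~\eqref{eq:vv}, we get
\begin{align*}
2\cos Q\theta\,[\partial L]_{m,d}&=[(v_--v_+)\partial z+\lambda\,\partial w]_{m,d}\\
&=[(v_--v_+)(1-\rme^{R/2})\partial z+\lambda\,(\partial W)(z)]_{m,d}.
\end{align*}
For $\partial=Z\partial_Z$ we have $[\partial L]_{m,d}=Q[L]_{m,d}$, and the right side is $-\rmi\cR\sin\theta$. For $\partial=\partial_{k,j}$ the right side is $-[\epsilon^kz^{l-1}\lambda]_{m,d}$, because $\partial z$ is divisible by $T$. Formula~\eqref{eq:variation} follows.

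Write $\langle k,j,r\rangle=[T^kS^jf^r]_{m,d}$. We have $1/V\ll f$ and $\Lambda f\preceq f$, and the series $A$, $B$ at $a'$ are majorized by those at $a^*$. Thus
\begin{equation}\label{eq:upper}
|\partial_{k,j}\cR|\le Cq\,\langle k,j,\max\{l,2\}\rangle\quad\text{at both $a^*$ and $a'$.}
\end{equation}

\subsection{Odd degrees $n\ge5$}
Proposition~\ref{prop:positive}b) gives $\langle1,0,n-2\rangle+\langle1,1,n-4\rangle\le C\cR^*$. By~\eqref{eq:first}, $\Lambda\succeq cMTS$. Applying $S\partial_S$ to $f^r$, we get $MTSf^{r+1}\preceq Cf^r$. Hence, for $j\ge1$,
\[
\langle j+1,j,n-2+j\rangle\le CM^{-j}\cR^*,\qquad\langle j,j,n-5+j\rangle\le CM^{1-j}\cR^*.
\]
By Lemma~\ref{lem:powers}d), if $k-j\in\{0,1\}$ and $e\ge0$, then
\begin{equation}\label{eq:terminal}
q\,\langle k,j,nk-2j+e\rangle\lesssim q^{\,1-(2-\alpha(n-3))(k-1)+\alpha(2+e)}\,\cR^* .
\end{equation}
Here $\alpha\le1/6$, $\alpha(n-3)\le1/3$ and $\alpha(n+2)\le7/6$.

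A harmful type with $k\ge j$ has $k\ge2$, and~\eqref{eq:upper} has $e=0$. The exponent in~\eqref{eq:terminal} is then at most $-1/3$.

A harmful type with $k<j$ has $j\ge3$, and~\eqref{eq:upper} has $e\le n$. Lemma~\ref{lem:powers}b) gives
\[
\langle k,j,nk-2j+e\rangle\le\frac C{D_{nk-2j}}\sum\langle k',j',nk'-2j'+e+\tfrac12\rangle,
\]
where $(k',j')$ is obtained from $(k,j)$ by adding one or two types. We repeat this step as long as $k<j$. Each step increases $k$, and increases $k-j$ by at most two. We end with boundedly many terms having $k-j\in\{0,1\}$, $k\ge3$ and $e\le n+(k-1)/2$. For them, the exponent in~\eqref{eq:terminal} is at most
\[
\tfrac{13}6-\tfrac{19}{12}(k-1)\le-1 .
\]
The divisors met on the way are bounded below unless $n-2$ divides $j-k$. This happens only at the initial index $(1,n-1)$, and costs a factor $M$. In that case we end with $k\ge4$, and the total exponent is at most $-7/12$. This proves~\eqref{eq:goal}.

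\subsection{Degree three}
Now $\alpha=1/4$. If $d=1$ there are no harmful types. If $d=2$ they are $(1,2)$ and $(2,2)$, and only load zero of $f$ and $V$ enters~\eqref{eq:variation}.

For load zero, \eqref{eq:vv} gives $\epsilon(z^{-2}+2\epsilon z)\lambda=\epsilon(v_--v_+)$ up to order $m$. The right side has no term of weight $Q$. So $\partial_{1,2}\cR=-2\partial_{2,2}\cR$, and by~\eqref{eq:upper} it suffices to bound $q\langle2,2,2\rangle$. As $D_2,D_5\ge c$, two applications of Lemma~\ref{lem:powers}b) give
\[
\langle2,2,2\rangle\le C\langle4,2,9\rangle+C\langle5,2,12\rangle .
\]

Proposition~\ref{prop:positive}b) gives $\langle1,0,1\rangle+\langle2,1,2\rangle\le C\cR^*$. This time $\Lambda\succeq cMT^2S$, so $MT^2Sf^{r+1}\preceq Cf^r$. Therefore
\[
\langle5,2,3\rangle\lesssim q^{-4}\cR^*,\qquad\langle4,2,3\rangle\lesssim q^{-2}\cR^* .
\]
Lemma~\ref{lem:powers}d) yields $\langle5,2,12\rangle\lesssim q^{-7/4}\cR^*$. Parts c), a) and d) of that lemma yield, in turn,
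\[
\langle4,2,17\rangle\lesssim q^2\langle8,2,17\rangle\lesssim q^2\langle5,2,11\rangle\lesssim q^4\langle5,2,3\rangle\lesssim\cR^* .
\]
By the log-convexity of~\eqref{eq:convex},
\[
\langle4,2,9\rangle\le C\langle4,2,3\rangle^{4/7}\langle4,2,17\rangle^{3/7}\lesssim q^{-8/7}\cR^* .
\]
Hence $q\langle2,2,2\rangle\lesssim q^{-1/7}\cR^*$. This proves~\eqref{eq:goal} in the last case. \qed

\begin{thebibliography}{99}

\bibitem{CM} C. Chavaudret and S. Marmi, \emph{Analytic linearization of a generalization of the semi-standard map: radius of convergence and Brjuno sum}, arXiv:2106.13472.

\bibitem{Cy} V. Cyr, \emph{A number theoretic question arising in the geometry of plane curves and in billiard dynamics}, Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem{DDR} J. Damasceno, M. J. Dias Carneiro and R. Ram\'{\i}rez-Ros, \emph{The billiard inside an ellipse deformed by the curvature flow}, Proc. Amer. Math. Soc. \textbf{145} (2017).

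\bibitem{Da} A. M. Davie, \emph{The critical function for the semistandard map}, Nonlinearity \textbf{7} (1994).

\bibitem{FS} C. Fierobe and A. Sorrentino, \emph{On the existence of periodic invariant curves for analytic families of twist maps and billiards}, arXiv:2407.17090.

\bibitem{G} A. Glutsyuk, \emph{On quadrilateral orbits in complex algebraic planar billiards}, Mosc. Math. J. \textbf{14} (2014).

\bibitem{KR} C. E. Koudjinan and R. Ram\'{\i}rez-Ros, \emph{High-order persistence of resonant caustics in perturbed circular billiards}, arXiv:2503.07488, version of September 2025.

\bibitem{Ko} I. Koval, \emph{Local strong Birkhoff conjecture and local spectral uniqueness of almost every ellipse}, Invent. Math.

\bibitem{MTR} P. Mart\'{\i}n, A. Tamarit-Sariol and R. Ram\'{\i}rez-Ros, \emph{Exponentially small asymptotic formulas for the length spectrum in some billiard tables}, Exp. Math. \textbf{25} (2016); arXiv:1504.08243.

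\bibitem{O} OpenAI, \emph{Rigidity of smooth billiards with a continuous caustic collar}, preprint (2026), \url{github.com/openai/math}.

\bibitem{PR} S. Pinto-de-Carvalho and R. Ram\'{\i}rez-Ros, \emph{Non-persistence of resonant caustics in perturbed elliptic billiards}, Ergodic Theory Dynam. Systems \textbf{33} (2013).

\bibitem{R} R. Ram\'{\i}rez-Ros, \emph{Break-up of resonant invariant curves in billiards and dual billiards associated to perturbed circular tables}, Phys. D \textbf{214} (2006).

\end{thebibliography}

\end{document}
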